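\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\title{Field theories as sectors of pure Chern-Simons actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamiltonian mechanics is known to be a 0+1 Chern-Simons (\textbf{CS}) system in an external connection. This statement is extended to field theory, and the external connection is removed. Every bosonic theory with an algebraic Lagrangian in $d$ dimensions is shown to be an open sector of a pure abelian CS theory with finitely many gauge fields, in any odd dimension $D\geq\max(d,5)$. The solutions, the symplectic form and the Bohr-Sommerfeld rule are reproduced without any truncation or limit. The only additional data are one integration constant and topological modes. In particular, four-dimensional general relativity and Yang-Mills theory are sectors of five-dimensional CS theories.
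\end{abstract}

\section{Introduction}
A pure CS action is fixed by a Lie algebra and an invariant polynomial. Its only field is a connection, and it contains no metric, no matter and no background. One would expect so rigid a recipe to produce very special dynamics, and in three dimensions it does. We show that from five dimensions on the opposite is true. Already the abelian actions $\int g_{abc}\,A^a dA^b dA^c$ contain every bosonic field theory with an algebraic Lagrangian in five or fewer dimensions.

\subsection{Some history}
The action $\int(p\,dq-H\,dt)$ is the integral of a connection along a curve in extended phase space, so every mechanical system is a 0+1 CS system \cite{DJT,STZ}. Zanelli \cite{Z} took this as a starting point, read the Bohr-Sommerfeld rule as the quantization of a holonomy, and asked what can be learned about higher dimensions. He also pointed out that the statement has no immediate extension to infinitely many degrees of freedom. A second limitation is that the connection is prescribed, and the Hamiltonian is hidden in it. For $D\geq5$ the connection of a CS theory is dynamical.

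Those theories were analyzed by Ba\~nados, Garay and Henneaux \cite{BGH}; see also \cite{MTZ,PSV}. They have local degrees of freedom, but in the generic sectors time evolution is just a gauge transformation combined with a spatial diffeomorphism. Much less is known about the other sectors. Einstein gravity has been extracted from five-dimensional CS actions by dimensional reduction and truncation \cite{Cham,MNOP,GLSS}, or as a limit in a coupling constant \cite{IMPRS}. A compressible fluid has been obtained by adding an interaction to the abelian action \cite{BATZ}.

General results exist if the notion of a CS action is widened. A field theory can be given a CS-like action for an $L_\infty$ algebra, in general of infinite dimension \cite{JRSW}, or be written as a presymplectic AKSZ model \cite{AG,DGG}. The multisymplectic AKSZ models of \cite{BGS} include both the higher-dimensional CS actions and the covariant Hamiltonian actions as special cases. Here the notion is not widened: the second family is found inside the first. To our knowledge this has not been shown before.

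Three ideas are borrowed. Lagrange multipliers that force two-forms to be products of one-forms go back to Pleba\'nski \cite{Pleb}, and the first step of our Lemma \ref{alg}, over the reals, is the theorem of Freidel, Krasnov and Puzio \cite{FKP}. A coupling that becomes an integration constant appears in \cite{HT89}. Solving an underdetermined linear equation by transposing a left inverse is a device used in \cite{Gromov}; see \cite{Khav} for operators with a finite-dimensional kernel.

\subsection{Field theories in Hamiltonian form}
All fields are smooth and wedge products are understood. Let spacetime $Y$ be a connected, noncompact open subset of a product of $d\geq1$ lines and circles, with coordinates $x^i$. Let the Lagrangian $L$ depend on $x$, on finitely many real fields $\phi$, and on their derivatives $\partial_\beta\phi$ up to some finite order. For each multi-index $\beta\neq0$ choose a factorization $\partial_\beta=\partial_{i(\beta)}\partial_{\beta'}$. Introduce independent variables $u=(\phi_\beta,p^\beta)$, with $\phi_0=\phi$, and set
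\begin{equation}\label{Ham}
\tilde L=\sum_{\beta\neq0}p^\beta\,\partial_{i(\beta)}\phi_{\beta'}-H,\qquad
H=\sum_{\beta\neq0}p^\beta\phi_\beta-L(x,\phi_\beta).
\end{equation}
Varying the $p^\beta$ gives $\phi_\beta=\partial_\beta\phi$. Varying the $\phi_\beta$ with $\beta\neq0$ determines the $p^\beta$, from the highest order down. The remaining equation is the Euler-Lagrange equation of $L$. As usual \cite{GIMM}, $\tilde L\,d^dx$ is the pullback of a $d$-form $\vartheta$ on the space of the $(x,u)$. In mechanics, $\vartheta=p\,dq-H\,dt$.

\subsubsection{Matching the dimension}
Choose an odd $D=2n+1\geq d$ and put $r=D-d$. On $Y\times T^r$, with angles $\varphi^l$, consider the Lagrangian
\begin{equation}\label{lift}
\tilde L+\pi^l\cdot\partial_lu,\qquad \partial_l=\partial/\partial\varphi^l .
\end{equation}
Its equations are $\partial_lu=0$ and $\delta\tilde L/\delta u=\partial_l\pi^l$. Averaging the second over the torus splits it into $\delta\tilde L/\delta u=0$ and $\partial_l\pi^l=0$. A divergence-free shift of $\pi$, with arbitrary dependence on $x$, is a gauge symmetry of (\ref{lift}), and it removes $\pi$. We are left with exactly the original theory. In particular, there is no Kaluza-Klein tower.

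With $\mathrm{vol}=d^dx\,d^r\varphi$, the Lagrangian form of (\ref{lift}) is the pullback of
\begin{equation}\label{Theta0}
\Theta_0=\vartheta\,d^r\varphi+\pi^l\cdot du\;\iota_l\mathrm{vol}.
\end{equation}

A first extension of the statement in \cite{Z} is now easy. In coordinates $z^I$, each term of a $D$-form can be written as
\begin{equation}\label{ext}
f\,dz^{I_1}\cdots dz^{I_D}=(f\,dz^{I_1})\,d(z^{I_2}dz^{I_3})\cdots d(z^{I_{D-1}}dz^{I_D}),
\end{equation}
which is an abelian CS form (compare \cite{PT}). So any smooth $L$ describes a brane with a CS coupling to an \emph{external} connection. The real problem is to do without the external field and without the scalars $z^I$.

\subsubsection{Algebraic Lagrangians}\label{algebraic}
We call $L$ \emph{algebraic} if it is a polynomial in $x$, in the $\phi_\beta$, and in finitely many smooth functions $w(x,\phi_\beta)$ which obey as many polynomial equations $h(x,\phi_\beta,w)=0$, with $\det(\partial h/\partial w)\neq0$. Periodic coordinates enter through their sines and cosines. Denominators and roots, such as $g^{ij}$ and $\sqrt{-g}$, are thus allowed. The Einstein, Lovelock, Yang-Mills-Higgs, Born-Infeld and Nambu-Goto Lagrangians are all algebraic.

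Treat the $w$ as coordinates. Replace each angle by a pair $(y^1,y^2)$ and its differential by $y^1dy^2-y^2dy^1$, and add $|y|^2-1$ to the list $h$. The target space becomes an open subset $X$ of the set $h=0$, on which the $dh$ are independent. With multipliers $\nu$ as further coordinates,
\begin{equation}\label{Theta}
\Theta=\Theta_0+(\nu\cdot h)\,\mathrm{vol}
\end{equation}
is a $D$-form with polynomial coefficients on some $\R^m$. A map $z:M^D\to\R^m$ extremizes $\int z^*\Theta$ when it obeys the covariant Hamilton equations
\begin{equation}\label{HamEq}
z^*(\iota_I\,d\Theta)=0,\qquad I=1,\dots,m .
\end{equation}
We restrict to maps which stay near the branch $X$ and project $M$ diffeomorphically onto $Y\times T^r$, preserving orientation. These conditions are open in the Whitney topology, and they make $z$ an immersion. Varying $\nu$ gives $h=0$. Variations transverse to $X$ determine $\nu$, and those tangent to $X$ give the equations of (\ref{lift}). Hence these solutions of (\ref{HamEq}), modulo diffeomorphisms of $M$ and shifts of $\pi$, are exactly the solutions of $L$.

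As an example, take the Einstein-Cartan form
$\vartheta=\epsilon_{ABCD}\,e^Ae^B(d\omega^{CD}+\omega^C{}_E\,\omega^{ED})$.
It is already a polynomial four-form in the $x^i$ and the 40 components $u=(e^A_i,\omega^{AB}_i)$. One circle suffices, and (\ref{Theta}) is a five-form on $\R^{87}$ with coefficients of degree at most five.

\section{Pure Chern-Simons Theories}
From now on $D=2n+1\geq5$, $M$ is a connected oriented $D$-manifold, and $\Theta$ is any polynomial $D$-form on $\R^m$, $m\geq D$.

\subsection{The action}
Fix an integer $k\geq3$ larger than the degrees of the coefficients of $\Theta$. Let $\E$ be the finite-dimensional space of two-forms on $\R^m$ spanned by the $df\,dg$, where $f,g$ are nonconstant polynomials with $\deg f+\deg g\leq k$. Choose a basis $\sigma^a=d\alpha^a$ of $\E$, with polynomial $\alpha^a$. Two-forms commute, so they can be substituted in ordinary polynomials. By (\ref{ext}) there is a homogeneous polynomial $P_0$ of degree $n+1$, with constant coefficients, such that
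\begin{equation}\label{P0}
P_0(\sigma)=d\Theta .
\end{equation}
Let $Q^j$ be a basis of the homogeneous polynomials of degree $n$, with constant coefficients, for which $Q(\sigma)=0$ identically on $\R^m$.

Now take one abelian gauge field $A^a$ on $M$ for each $\sigma^a$, and one more, $B_j$, for each $Q^j$. With $F^a=dA^a$ and $\partial_a=\partial/\partial F^a$, the action is
\begin{equation}\label{CS}
I[A,B]=\int_M\mathcal{L},\qquad
\mathcal{L}=\frac{1}{n+1}A^a\,\partial_aP_0(F)+B_j\,Q^j(F).
\end{equation}
This is the pure CS action for the characteristic form $d\mathcal{L}=P_0(F)+dB_j\,Q^j(F)$. The space $\R^m$ serves only to label the gauge fields and to fix the invariant tensor. The field equations are
\begin{equation}\label{EOM}
Q^j(F)=0,\qquad \partial_aP_0(F)+d\Lambda_a=0,\qquad
\text{where}\quad\Lambda_a:=B_j\,\partial_aQ^j(F).
\end{equation}

If $df\,dg=c_a\sigma^a$, we write $F(f,g)$ for the component $c_aF^a$ of the curvature. The sector $\U$ consists of the configurations for which, at each point of $M$, one can select $D$ of the labels $z^I$, called $z^\mu$ with $\mu=1,\dots,D$, such that:
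\begin{itemize}
\item[(a)] the $F(z^\mu,z^\nu)$ with $\mu<\nu$ are a basis of the two-forms;
\item[(b)] in the expansion of $F\big(\tfrac12(z^1)^2,z^2\big)$ in this basis, the coefficient of $F(z^1,z^2)$ has nonzero gradient.
\end{itemize}
These are strict inequalities, like the invertibility of a vielbein, and they are invariant under gauge transformations and diffeomorphisms. No condition is put on $B$.

Adding an exact form to $\Theta$, we may assume $\Theta=\frac1{n+1}\alpha^a\partial_aP_0(\sigma)$. We will compare (\ref{CS}) with
\begin{equation}\label{I'}
I'=\int_M\left[\kappa^{n+1}z^*\Theta+d\kappa\,\tau+dW^a\lambda_a\right],
\end{equation}
where $\kappa$, $W^a$, $\lambda_a$ and $\tau$ are forms of degrees $0$, $1$, $D-2$ and $D-1$. For $\kappa\neq0$ its equations are (\ref{HamEq}) and
\begin{equation}\label{EOM'}
d\kappa=0,\qquad dW^a=0,\qquad d\lambda_a=0,\qquad d\tau=(n+1)\kappa^nz^*\Theta .
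\end{equation}
So $I'$ is the given theory, with its normalization promoted to an integration constant, plus a decoupled BF theory.

\begin{theorem}
\begin{itemize}
\item[(i)] Every solution of (\ref{EOM}) in $\U$ has $F^a=\kappa\,z^*\sigma^a$ for a unique constant $\kappa\neq0$ and a unique immersion $z:M\to\R^m$. This immersion obeys Hamilton's equations (\ref{HamEq}).
\item[(ii)] The local formulas (\ref{map}) below give a bijection from the solutions in $\U$, modulo gauge transformations, onto the solutions of $I'$ with $z$ an immersion and $\kappa\neq0$, modulo exact shifts of $W$, $\lambda$ and $\tau$.
\item[(iii)] On every closed oriented hypersurface, this map preserves the integral of the symplectic potential around any loop of solutions. It therefore preserves the presymplectic form.
\end{itemize}
\end{theorem}

The gauge transformations in (ii) are $A\to A+d\epsilon$ and the shifts of $B$ constructed in Section \ref{gauge}, which include $B\to B+d\epsilon$. These shifts are gauge in the usual canonical sense \cite{HT}: they take solutions to solutions, they depend locally on arbitrary functions, and by (iii) they are null directions of the presymplectic form. The bijection commutes with diffeomorphisms of $M$.

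On a noncompact $M$ every $D$-form is exact, so the equation for $\tau$ can always be solved. Together with Section \ref{algebraic}, this gives the result announced.

\begin{corollary}
Let $L$ be an algebraic Lagrangian on $Y$, and let $D\geq\max(d,5)$ be odd. There is a pure abelian CS theory on $M=Y\times T^{D-d}$ with an open sector whose solutions, modulo gauge transformations (including the shifts of $\pi$) and diffeomorphisms, are labelled by an arbitrary solution of $L$, a constant $\kappa\neq0$, and a point of an affine space over
\[
\big(H^1(M)\otimes\E^*\big)\oplus\big(H^{D-2}(M)\otimes\E\big)\oplus H^{D-1}(M).
\]
\end{corollary}

Parts (i) and (ii) are proved in the rest of this section, and (iii) in Section \ref{QM}.

\subsection{Solving the constraints}
We need the solutions of $Q^j(F)=0$ at a point, and also those of its linearization. To get both at once, we allow coefficients in $R=\R$ or in $R=\R[\varepsilon]$ with $\varepsilon^2=0$. Greek indices are not summed.

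Let $e^\mu$ be a basis of one-forms. A $p$-form annihilated by all products of $q$ of the $e^\mu$ vanishes if $p+q\leq D$. We also use three elementary facts about one-forms $\beta^\mu$ and two-forms $\gamma^\mu$, where each hypothesis is assumed for all $\mu,\nu$:
\begin{align}
\beta^\mu e^\nu+\beta^\nu e^\mu=0&\ \Longrightarrow\ \beta^\mu=b\,e^\mu\ \text{ for a unique scalar } b,\label{F1}\\
\gamma^\mu e^\nu+\gamma^\nu e^\mu=0&\ \Longrightarrow\ \gamma^\mu=\theta\,e^\mu\ \text{ for a unique one-form }\theta,\label{F2}\\
\gamma^\mu e^\nu-\gamma^\nu e^\mu=0&\ \Longrightarrow\ \gamma^\mu=0.\label{F3}
\end{align}
In (\ref{F1}), the case $\mu=\nu$ gives $\beta^\mu=b_\mu e^\mu$, and the other cases give $b_\mu=b_\nu$. In (\ref{F2}), one finds in the same way $\gamma^\mu=\theta_\mu e^\mu$ with $(\theta_\mu-\theta_\nu)e^\mu e^\nu=0$. The $e^\rho$ component of $\theta_\mu$ is then the same for all $\mu\neq\rho$, and this defines $\theta$. In (\ref{F3}), multiplication by $e^\mu$ gives $\gamma^\mu e^\mu e^\nu=0$ for all $\nu$. So again $\gamma^\mu=\theta_\mu e^\mu$, now with $(\theta_\mu+\theta_\nu)e^\mu e^\nu=0$. The $e^\rho$ components of any three $\theta_\mu$ with $\mu\neq\rho$ are pairwise opposite, and hence vanish.

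\begin{lemma}\label{alg}
Let $F^a$ be two-forms at a point, with coefficients in $R$, satisfying (a). Then $Q^j(F)=0$ for all $j$ if and only if
\begin{equation}\label{param}
F^a=\pm\tfrac12\,\sigma^a_{IJ}(\zeta)\,\theta^I\theta^J
\end{equation}
for some $\zeta\in R^m$ and one-forms $\theta^I$. The sign and $\zeta$ are unique, and $\theta$ is unique up to $\theta\to-\theta$.
\end{lemma}

\begin{proof}
The substitution $z\to\zeta$, $dz\to\theta$ respects products, so (\ref{param}) solves the equations.

Conversely, let $q$ be a quadratic form with $q(\sigma)=0$. Its product with any monomial of degree $n-2$ is a combination of the $Q^j$. By (a), these monomials evaluated on $F$ span the $(2n-4)$-forms, so $q(F)=0$. In particular,
\begin{equation}\label{Pl}
F(f,g)\,F(f',g')=-F(f,f')\,F(g,g')
\end{equation}
whenever the four factors are defined.

\emph{Step 1: the frame.} Write $F^{\mu\nu}=F(z^\mu,z^\nu)$, so that $F^{\mu\nu}F^{\mu\rho}=0$. Suppose first that $R=\R$. For fixed $\mu$, the $D-1$ independent forms $F^{\mu\nu}$ are decomposable, and their planes meet pairwise in lines. Such planes either share a line or lie in one three-space. The latter is impossible because $D-1>3$. So these forms have a common factor $e^\mu$, and they span all two-forms divisible by it. By (a) the spans differ for different $\mu$, so no two $e^\mu$ are proportional. Hence
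\begin{equation}\label{c}
F^{\mu\nu}=c_{\mu\nu}\,e^\mu e^\nu,
\end{equation}
where, again by (a), the $e^\mu$ are a basis and the $c_{\mu\nu}=c_{\nu\mu}$ are invertible.

For distinct indices, (\ref{Pl}) gives $c_{\mu\nu}c_{\rho\omega}=c_{\mu\rho}c_{\nu\omega}$. Rescale $e^2,\dots,e^D$ so that $c_{1\nu}=1$. All the other $c_{\mu\nu}$ then have a common value $c$. Replacing $e^1$ by $e^1/c$, and absorbing $\sqrt{\pm c}$ in the frame, we get $F^{\mu\nu}=\pm e^\mu e^\nu$. The equations are homogeneous, so we may continue with the upper sign.

If $R=\R[\varepsilon]$, the real case gives $F^{\mu\nu}=e^\mu e^\nu+O(\varepsilon)$. From $F^{\mu\nu}F^{\mu\nu}=0$,
\[
F^{\mu\nu}=(1+\varepsilon b_{\mu\nu})\,e^\mu e^\nu+\varepsilon\,\big(\eta^{\mu|\nu}e^\nu+e^\mu\eta^{\nu|\mu}\big),
\]
where the one-form $\eta^{\mu|\nu}$ has no component along $e^\mu$ or $e^\nu$. Next, $F^{\mu\nu}F^{\mu\rho}=0$ reads $(\eta^{\mu|\rho}-\eta^{\mu|\nu})e^\mu e^\nu e^\rho=0$. So the $e^\omega$ component of $\eta^{\mu|\nu}$ is the same for all $\nu\neq\mu,\omega$. Collect these components in a one-form $\eta^\mu$. Then (\ref{c}) holds in the frame $e^\mu+\varepsilon\eta^\mu$, and we normalize as before.

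\emph{Step 2: factorization.} Let $\deg f\leq k-1$. By (\ref{Pl}),
\[
\big[F(f,z^\mu)e^\nu+F(f,z^\nu)e^\mu\big]e^\rho=0
\]
for all $\rho$, so the bracket vanishes. By (\ref{F2}), $F(f,z^\mu)=\theta(f)e^\mu$, where $\theta(f)$ is linear in $f$ and $\theta(z^\mu)=e^\mu$. Using (\ref{Pl}) once more, $F(f,g)e^\mu e^\nu=\theta(f)\theta(g)e^\mu e^\nu$. Therefore
\begin{equation}\label{fact}
F(f,g)=\theta(f)\,\theta(g).
\end{equation}

\emph{Step 3: the Leibniz rule.} In this step all polynomials are nonconstant. The identity $d(fg)\,dv+d(gv)\,df+d(vf)\,dg=0$ and (\ref{fact}) give
\begin{equation}\label{cyc}
\theta(fg)\theta(v)+\theta(gv)\theta(f)+\theta(vf)\theta(g)=0,\qquad \deg(fgv)\leq k .
\end{equation}
For the triple $(z^\mu,z^\mu,z^\mu)$ this says that $\theta((z^\mu)^2)=2\zeta^\mu e^\mu$ for some scalar $\zeta^\mu$. For $(z^\nu,z^\mu,z^\mu)$ it says that $\theta(z^\mu z^\nu)-\zeta^\mu e^\nu-\zeta^\nu e^\mu$ is annihilated by $e^\mu$. By symmetry this one-form is also annihilated by $e^\nu$, so it vanishes. For $(f,z^\mu,z^\nu)$, equation (\ref{cyc}) is now the hypothesis of (\ref{F1}) with $\beta^\mu=\theta(fz^\mu)-\zeta^\mu\theta(f)$. Hence there are scalars $\zeta(f)$, with $\zeta(z^\mu)=\zeta^\mu$, such that
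\begin{equation}\label{L1}
\theta(fz^\mu)=\zeta^\mu\theta(f)+\zeta(f)\,e^\mu,\qquad\deg f\leq k-2 .
\end{equation}
Inserting this in (\ref{cyc}) for $(f,g,z^\mu)$, with $\mu$ arbitrary, we find
\begin{equation}\label{L2}
\theta(fg)=\zeta(f)\theta(g)+\zeta(g)\theta(f),\qquad\deg(fg)\leq k-1 .
\end{equation}
If $\deg(fg)\leq k-2$, expand $\theta(fgz^\mu)$ once as $\theta((fg)z^\mu)$ and once as $\theta(f(gz^\mu))$. The result is
\[
\big[\zeta(fg)-\zeta(f)\zeta(g)\big]e^\mu=\big[\zeta(gz^\mu)-\zeta(g)\zeta^\mu\big]\theta(f).
\]
The choice $f=z^\nu$ with $\nu\neq\mu$ shows that the bracket on the right vanishes. So the one on the left vanishes for every $f$. Put $\zeta^I=\zeta(z^I)$ and $\theta^I=\theta(z^I)$. Induction on monomials gives $\zeta(f)=f(\zeta)$ and $\theta(f)=\partial_If(\zeta)\,\theta^I$, and (\ref{fact}) becomes (\ref{param}).

\emph{Uniqueness.} In any representation (\ref{param}), $\theta^\mu$ divides all the $F^{\mu\nu}=e^\mu e^\nu$, so $\theta^\mu=b_\mu e^\mu$. Every product $b_\mu b_\nu$ with $\mu\neq\nu$ equals the sign in (\ref{param}). Hence the $b_\mu$ are equal, the sign is $+$, and $b_\mu=\pm1$. Then $F(z^I,z^\mu)$ fixes $\theta^I$, and $F(z^Iz^\mu,z^\nu)$ fixes $\zeta^I$.
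\end{proof}

\subsubsection{The Bianchi identity}
Consider now a configuration in $\U$ with $Q^j(F)=0$. The steps above only solve linear systems of constant rank and take the root of a positive function. So $\zeta$ is a smooth function on $M$, and $\theta$ can locally be chosen smooth. So far the two are unrelated. They are tied together by $dF=0$.

From $d(e^\mu e^\nu)=0$ and (\ref{F3}) we get $de^\mu=0$. Then $d(\theta(f)e^\mu)=0$ gives $d\theta(f)=0$ for $\deg f\leq k-1$. Since $k\geq3$, we may differentiate (\ref{L1}) with $f=z^I$:
\[
d\zeta^\mu\,\theta^I+d\zeta^I\,e^\mu=0 .
\]
For $I=\nu$, (\ref{F1}) gives $d\zeta^\mu=c\,e^\mu$, and then the general case gives $d\zeta^I=c\,\theta^I$. Differentiating again, $dc\,e^\mu=0$, so $c$ is locally constant. The coefficient in condition (b) is $\zeta^1$, so $c\neq0$. With $z=\zeta$ and $\kappa=\pm c^{-2}$,
\begin{equation}\label{pull}
F^a=\kappa\,z^*\sigma^a .
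\end{equation}
Here $z$ is an immersion, $z$ and $\kappa$ are unique by Lemma \ref{alg}, and $\kappa$ is constant because $M$ is connected. Conversely, for any immersion and any $\kappa\neq0$, (\ref{pull}) satisfies (a), (b) and $Q^j(F)=0$. The scalars $z^I$, which do not appear in the action, have been recovered from the curvature.

\subsection{Hamilton's equations}
We now leave the pullback by $z$ implicit and write $s^a_I=\iota_I\sigma^a=\sigma^a_{IJ}dz^J$. These one-forms satisfy
\begin{equation}\label{s}
dz^Is^a_I=2\sigma^a,\qquad ds^a_I=\partial_I\sigma^a,\qquad s^a_I\,\partial_aP_0(\sigma)=\iota_Id\Theta .
\end{equation}
The second identity is Cartan's formula, and the third follows from (\ref{P0}).

By Lemma \ref{alg} over $\R[\varepsilon]$, the solutions of $\partial_aQ^j(F)\,\delta F^a=0$ at (\ref{pull}) are exactly
\[
\delta F^a=\xi^I\,ds^a_I+\eta^Is^a_I ,
\]
with unique scalars $\xi^I$ and one-forms $\eta^I$. The linearized constraint therefore has constant rank on $M$. Its transpose under the wedge pairing is the map $B\mapsto\Lambda$ of (\ref{EOM}), and the image of a transpose is the annihilator of the kernel. So a smooth $\Lambda$ comes from a smooth $B$ if and only if
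\begin{equation}\label{con}
s^a_I\,\Lambda_a=0\qquad\text{and}\qquad ds^a_I\,\Lambda_a=0 .
\end{equation}
The remaining field equation is
\begin{equation}\label{dL}
d\Lambda_a=-\kappa^n\,\partial_aP_0(\sigma).
\end{equation}
Together with (\ref{s}), it implies
\begin{equation}\label{key}
d(s^a_I\Lambda_a)=ds^a_I\,\Lambda_a+\kappa^n\,\iota_Id\Theta .
\end{equation}
Thus, once (\ref{dL}) and the first condition in (\ref{con}) hold, the second is \emph{equivalent} to Hamilton's equations (\ref{HamEq}). This proves (i).

Let $C_a=\frac1n\alpha^b\partial_a\partial_bP_0(\sigma)$, so that $dC_a=\partial_aP_0(\sigma)$. The map of part (ii) is
\begin{equation}\label{map}
W^a=A^a-\kappa\,\alpha^a,\qquad\lambda_a=\Lambda_a+\kappa^nC_a,\qquad\tau=\alpha^a\Lambda_a .
\end{equation}
The forms $W$ and $\lambda$ are closed by (\ref{pull}) and (\ref{dL}). By (\ref{s}) and (\ref{con}), $\sigma^a\Lambda_a=0$, so $d\tau=-\alpha^ad\Lambda_a=(n+1)\kappa^n\Theta$. Hence (\ref{EOM'}) holds.

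\subsection{The multipliers}
Two things could still go wrong. The equations for $B$ might have further integrability conditions, which would exclude some solutions of (\ref{HamEq}). Or $B$ might carry local degrees of freedom of its own. The next lemma rules out both.

\begin{lemma}\label{solve}
For each immersion $z$ there is a linear differential operator $K$ on $M$ with the following property. If the $2n$-forms $\rho_I$ and $\chi$ satisfy $dz^I\rho_I=2\,d\chi$, then the $(2n-2)$-forms $\mu_a=K(\rho,\chi)_a$ satisfy
\[
s^a_I\,d\mu_a=\rho_I,\qquad\sigma^a\mu_a-\chi\ \text{ is exact}.
\]
\end{lemma}

\begin{proof}
For one-forms $\eta^I$, put $(T\eta)^a=d(\eta^Is^a_I)$. Let $t(\eta)$ be the function for which $t(\eta)\,dz$ is the pointwise orthogonal projection of $\eta$ onto $dz$, in the metric induced by $z$. We first find linear differential operators $S_1$, $S_2$ with
\begin{equation}\label{S}
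S_1T\eta=\eta-t(\eta)\,dz,\qquad S_2T\eta=d\,t(\eta).
\end{equation}
Local choices can be combined with a partition of unity, so we may assume that the $dz^\mu$ are a basis.

Say that an expression is $\approx0$ if it is a linear differential operator applied to $T\eta$. With $\eta(f)=\partial_If(z)\,\eta^I$, the component of $T\eta$ labelled by $df\,dg$ is
\[
d\eta(f)\,dg-d\eta(g)\,df .
\]
An injective map of vector bundles has a smooth left inverse. So the components $(z^\mu,z^\nu)$ and (\ref{F3}) give $d\eta^\mu\approx0$. The components $(f,z^\mu)$ then give $d\eta(f)\approx0$ for $\deg f\leq2$. Taking $f=z^I$ and $f=z^Iz^\mu$, we obtain
\[
dz^\mu\,\eta^I+dz^I\,\eta^\mu\approx0 .
\]
The left side is algebraic in $\eta$, and by (\ref{F1}) it vanishes exactly when $\eta$ is a multiple of $dz$. Hence $\eta-t(\eta)\,dz\approx0$. Differentiating, $dt(\eta)\,dz^\mu\approx0$ for all $\mu$, so $dt(\eta)\approx0$. This proves (\ref{S}).

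Define $\mu=K(\rho,\chi)$ by integration by parts, requiring
\[
\int\psi^a\mu_a=-\int(S_1\psi)^I\rho_I+2\int(S_2\psi)\,\chi
\]
for all three-forms $\psi^a$ of compact support. Take $\psi=T\eta$, with $\eta$ of compact support. The left side is $-\int\eta^Is^a_I\,d\mu_a$. By (\ref{S}) and the hypothesis, the right side is
\[
-\int\eta^I\rho_I+2\int d\big(t(\eta)\chi\big)=-\int\eta^I\rho_I .
\]
This is the first claim.

Next take $\psi^a=2\beta\sigma^a$, where $\beta$ is a closed one-form of compact support. Locally $\beta=dv$ and $\psi=T(v\,dz)$, so $S_1\psi=0$ and $S_2\psi=\beta$ everywhere. Thus $\int\beta\,(\sigma^a\mu_a-\chi)=0$ for all such $\beta$. By Poincar\'e duality, $\sigma^a\mu_a-\chi$ is exact.
\end{proof}

\subsubsection{Every solution is reached}\label{reach}
Given a solution of $I'$, put $A^a=\kappa\alpha^a+W^a$ and
\[
\Lambda^0_a=\lambda_a-\kappa^nC_a,\qquad\rho_I=-s^a_I\Lambda^0_a,\qquad\chi=\tau-\alpha^a\Lambda^0_a .
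\]
By (\ref{EOM'}), $\Lambda^0$ obeys (\ref{dL}), and $d\chi=-\sigma^a\Lambda^0_a=\frac12dz^I\rho_I$. So Lemma \ref{solve} applies. The forms $\Lambda=\Lambda^0+dK(\rho,\chi)$ obey (\ref{dL}) and the first condition in (\ref{con}). By (\ref{key}) and (\ref{HamEq}) they also obey the second. They therefore come from some $B$, and $(A,B)$ solves (\ref{EOM}).

Under (\ref{map}) this solution returns $W$, and it returns $\lambda$ up to an exact form. It also returns $\tau$ up to an exact form, because $\alpha^ad\mu_a=\sigma^a\mu_a-d(\alpha^a\mu_a)$. Hence the map in (ii) is onto.

\subsubsection{Gauge freedom}\label{gauge}
Take \emph{arbitrary} $(2n-2)$-forms $\beta_a$ and an arbitrary $(2n-1)$-form $\gamma$, and set
\begin{equation}\label{G}
\mu=\beta-K\big(s^a_I\,d\beta_a,\ \sigma^a\beta_a-d\gamma\big).
\end{equation}
The hypothesis of Lemma \ref{solve} holds identically, so $s^a_I\,d\mu_a=0$ and $\sigma^a\mu_a$ is exact. Differentiating the first equation shows that $d\mu$ obeys both conditions (\ref{con}). Hence there are one-forms $b_j$ with
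\[
b_j\,\partial_aQ^j(F)=d\mu_a .
\]
The general $b$ is a fixed algebraic right inverse applied to $d\mu$, plus an arbitrary section of the kernel.

The shift $B\to B+b$ takes solutions to solutions, and it changes $\lambda$ and $\tau$ by exact forms. It vanishes wherever its parameters vanish identically, so it can be confined to any small ball. The choice $\beta_a=\epsilon_j\partial_aQ^j(F)$, $\gamma=0$ includes the ordinary transformation $b_j=d\epsilon_j$.

Suppose that two solutions have the same image under (\ref{map}), up to exact forms. After a gauge transformation they have the same $A$. Their $\Lambda$ differ by an exact form $d\beta$, with $s^a_I\,d\beta_a=0$. Their $\tau$ differ by $\alpha^ad\beta_a$, which is exact, so $\sigma^a\beta_a=d\gamma$ for some $\gamma$. For these parameters both arguments of $K$ in (\ref{G}) vanish, and $\mu=\beta$. The two solutions are therefore related by one of the shifts above. This completes the proof of (ii).

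\section{Quantum Mechanics}\label{QM}
Two actions can have the same solutions and different Poisson brackets, and then they have different semiclassical spectra. We show that this does not happen here.

\subsection{Holonomies}
Let $\Sigma\subset M$ be a closed oriented hypersurface, and take a smooth loop of solutions in $\U$, with parameter $s\in S^1$. It defines a connection on $\Gamma=S^1\times\Sigma$. The terms of $\mathcal{L}$ linear in $\partial_s(A,B)$ form the symplectic potential, so the CS analogue of $\oint p\,dq$ is the holonomy $\int_\Gamma\mathcal{L}$.

This integral does not depend on the $ds$ components of the connection, since its variation with respect to them is the restriction of (\ref{EOM}) to $\Sigma$. We may thus take $A^a=\kappa\alpha^a+W^a$, where $\alpha^a$ is now pulled back by the whole family $z:\Gamma\to\R^m$. Then
\[
F^a=\kappa\sigma^a+\big(d\kappa\,\alpha^a+dW^a\big).
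\]
Both terms in parentheses contain $ds$, so any product of two of them vanishes. Since $Q^j(\sigma)=0$,
\begin{equation}\label{h1}
B_jQ^j(F)=\big(d\kappa\,\alpha^a+dW^a\big)\Lambda_a=d\kappa\,\tau+dW^a\Lambda_a .
\end{equation}
For the other term of $\mathcal{L}$, put $\bar A=\kappa\alpha$ and $\bar F=d\bar A$. Expanding in $W$ and integrating by parts, its integral is
\begin{equation}\label{h2}
\int_\Gamma\Big[\tfrac1{n+1}\bar A^a\partial_aP_0(\bar F)+W^a\partial_aP_0(\bar F)+\tfrac12W^adW^b\,\partial_a\partial_bP_0(\bar F)\Big].
\end{equation}
The first term equals $\kappa^{n+1}\Theta$, because the part containing $d\kappa$ involves $\alpha^a\alpha^b$ contracted with a symmetric tensor. For the same reason $\frac1n\bar A^b\partial_a\partial_bP_0(\bar F)=\kappa^nC_a$, so the second term integrates to $\int\kappa^ndW^aC_a$. In the third, $\partial_a\partial_bP_0(\bar F)$ is exact since $n\geq2$, and integration by parts leaves the factor $dW^adW^b=0$. Adding (\ref{h1}) and (\ref{h2}),
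\begin{equation}\label{hol}
\int_\Gamma\mathcal{L}=\int_\Gamma\left[\kappa^{n+1}\Theta+d\kappa\,\tau+dW^a\lambda_a\right].
\end{equation}
The right side is the loop integral of the symplectic potential of $I'$. By Stokes' theorem, the presymplectic forms agree on every smooth family of solutions. This proves (iii).

\subsubsection{The Bohr-Sommerfeld rule}
Return to an algebraic Lagrangian on $Y=\R\times S$, with $S$ closed, and take $\Sigma=S\times T^r$. Every smooth loop of solutions of $L$ lifts to a loop of CS solutions with fixed $\kappa$ and $W=0$. Indeed, $\tau$ is obtained by integrating in time, and the construction of Section \ref{reach} can be made smoothly in $s$. On solutions, $h=0$ and $u$ does not depend on $\varphi$, so only the first term of (\ref{Theta0}) survives the integration over $T^r$. Thus (\ref{hol}) becomes
\begin{equation}\label{BS}
\int_\Gamma\mathcal{L}=(2\pi)^r\kappa^{n+1}\int_{S^1\times S}\vartheta .
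\end{equation}
Requiring the CS holonomy to lie in $2\pi\hbar\,\mathbb{Z}$ is therefore the Bohr-Sommerfeld rule of the field theory, with $\hbar$ rescaled by the constant prefactor. For $d=1$, $S$ is a point and the last integral is $\oint p\,dq$. At $(2\pi)^r\kappa^{n+1}=1$ we recover the rule discussed in \cite{Z}, now from a dynamical connection.

\subsection{Lessons for higher-dimensional CS systems}
The correspondence can be collected in a table.

\begin{center}
\begin{tabular}{|c|c|}
\hline
\textbf{Field theory} & \textbf{Pure Chern-Simons, $D\geq5$}\\ \hline
Fields and momenta & Rational functions of the curvature\\
Hamiltonian & Constant invariant tensor\\
Hamilton's equations & Solvability condition for $B$\\
Normalization of the action & Integration constant $\kappa$\\
Bohr-Sommerfeld rule & Quantization of the CS holonomy\\ \hline
\end{tabular}
\end{center}

We end with some consequences, and with the limits of the result.

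\begin{itemize}
\item \textbf{Five is the lowest dimension.} For $D=3$ the CS equations say that the connection is flat, apart from components that drop out of the action. No theory with local degrees of freedom can be obtained in that case.

\item \textbf{True time evolution.} In the generic sectors of \cite{BGH}, the curvatures of a solution have a common null vector, along which the evolution is pure gauge. Condition (a) excludes such a vector. The sector $\U$ is thus not generic in that sense, although every solution near one of its solutions also belongs to it. For suitable $\Theta$ it carries light or gravitational waves.

\item \textbf{The quantization problem.} Wilson loops and Wilson surfaces were proposed in \cite{Z} as observables in higher dimensions. In $\U$, the periods of $W$, $\lambda$ and $\tau$ are of this kind, and together with $\kappa$ they are all that the CS theory adds to the given one. But the given one is arbitrary. A quantization of all sectors of all five-dimensional abelian CS theories would have to include one of four-dimensional general relativity. Under $(A,B)\to(tA,tB)$ with $t\to0$, these solutions even approach the vacuum $A=B=0$.

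\item \textbf{Compact gauge groups.} We have used the group $\R^N$. If $\Theta$ has rational coefficients, as in the Einstein-Cartan example, then $P_0$ and the $Q^j$ can be chosen rational. An integer multiple of (\ref{CS}) is then a $U(1)^N$ action with quantized level. Its solutions on the trivial bundle are those found above, with the further identifications due to large gauge transformations.

\item \textbf{What is not shown.} The equivalence concerns the solutions, the presymplectic form and the semiclassical rule (\ref{BS}). Nothing is claimed about path integral measures. Fermions have not been treated, and for non-algebraic Lagrangians we have only the version (\ref{ext}) with an external connection. The number of gauge fields is finite but large, and we have not tried to minimize it.
\end{itemize}

\end{document}
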